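\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DA}{{\mathrm D(A)}}
\newcommand{\clL}{\mathcal L}
\newcommand{\clN}{\mathcal N}
\newcommand{\clW}{\mathcal W}
\newcommand{\clZ}{\mathcal Z}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\ex}{\mathrm e}
\newcommand{\ed}{\mathrm d}

\begin{document}

\title[A short proof for semiglobal oblique projection observers]{A short proof of the semiglobal exponential stability of oblique projection observers for semilinear parabolic-like equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

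\begin{abstract}
A short proof is given of Rodrigues' theorem on semiglobal exponential observers for nonautonomous semilinear parabolic-like equations. The output injection is dissipative, so the error equation has a local existence time that does not depend on the sensors or on the gain. This time is fixed first. The sensors and the gain are then chosen so that the linear part contracts within it. One fixed point argument yields existence, the prescribed decay rate, and the prescribed transient bound, with explicit thresholds. The nonlinearity is estimated only once, by H\"older's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $y$ be a trajectory, with unknown initial state, of the system
\begin{equation}\label{plant}
\dot y+Ay+A_{\rm rc}(t)y+\clN(t,y)=f,\qquad w=\clZ_Sy,\qquad t\ge0.
\end{equation}
The state takes values in a Hilbert space $V$, contained in a pivot space $H$. The operators $A$, $A_{\rm rc}$, and $\clN$ model diffusion, linear reaction and convection, and nonlinear effects. The output $w$ lists the scalar products in $H$ of $y$ with finitely many linearly independent sensors, which span a space $\clW_S\subset H$.

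To recover $y$ from $w$, Rodrigues~\cite{Rod21} takes an auxiliary space $\tW_S\subset\DA$ of the same dimension, a gain $\lambda>0$, and an exponent $\ell\in[0,2]$, and introduces the observer
\begin{equation}\label{observer}
\dot{\widehat y}+A\widehat y+A_{\rm rc}(t)\widehat y+\clN(t,\widehat y)
=f-\lambda B\,\mathbf Z_S(\clZ_S\widehat y-w),\qquad
B\coloneqq A^{-1}P_{\clW_S}^{\tW_S^\perp}A^\ell P_{\tW_S}^{\clW_S^\perp}.
\end{equation}
Here $P_E^G$ is the projection in $H$ with range $E$ and kernel $G$, and $\mathbf Z_Sw$ is the element of $\clW_S$ whose output is $w$. Since $h-\mathbf Z_S\clZ_Sh\in\clW_S^\perp$ for every $h\in H$, we have $B\mathbf Z_S\clZ_S=B$. Hence the error $z=\widehat y-y$ solves
\begin{equation}\label{error}
\dot z+Az+\lambda Bz=-F(z),\qquad
F(z)\coloneqq A_{\rm rc}(t)z+\clN(t,y+z)-\clN(t,y).
\end{equation}

\subsection{The main result}
We give a new proof of the following result, which is \cite[Thm.~3.1]{Rod21}. Its precise form is Theorem~\ref{T:main}.

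\begin{mainresult}
Under the assumptions of Section~\ref{S:assumptions}, fix $\ell\in[0,2]$, $R>0$, $\varrho>1$, and $\mu>0$. If $S$ is large, and $\lambda$ is large depending on $S$, then each initial error with $|z(0)|_V\le R$ generates a unique global strong solution of~\eqref{error}, and
\begin{equation}\label{goal}
|z(t)|_V\le\varrho\,\ex^{-\mu(t-s)}|z(s)|_V\qquad\text{whenever }t\ge s\ge0.
\end{equation}
\end{mainresult}

\subsection{Motivation}
The proof in~\cite{Rod21} tests the nonlinear equation with $Az$, and then needs three further arguments.
\begin{itemize}
\item The nonlinear term is absorbed through a long chain of Young inequalities \cite[Prop.~3.5]{Rod21}, which starts from a lemma of~\cite{Rod20}.
\item The norm of the error is compared with a nonlinear scalar {\sc ode} with an unbounded coefficient. The stability of that {\sc ode} is proven by a weighted fixed point argument \cite[Props.~3.8--3.10]{Rod21}.
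\item The solution is constructed by Galerkin approximation and compactness \cite[Sect.~3.4]{Rod21}, again with the help of~\cite{Rod20}.
\end{itemize}

Our purpose is to show that the usual local existence argument can replace all three. The term $\lambda Bz$ has a good sign in the $V$-energy identity. Therefore $F$ is a small perturbation of the linear equation on time intervals of a length $T$ that is \emph{independent of $S$ and $\lambda$}. We fix $T$ first, and then take $S$ and $\lambda$ so large that the linear flow shrinks the norm by the factor $\ex^{-1}$ in time $T$. The local nonlinear solution then overshoots only slightly, and it ends with a smaller norm than it had initially. Repeating this step proves the theorem.

\subsection{On previous related works in literature}
The observer, the assumptions, and the theorem are those of~\cite{Rod21}. So are the sign identity~\eqref{sign} and the splitting into oblique components behind~\eqref{gap}. Rodrigues and Seifu~\cite{RodSeifu} prove an analogous theorem for point measurements. They isolate an inequality of the type~\eqref{gap} as their Lemma~3.4, and take the nonlinear estimates from~\cite{Rod20,Rod21}. Kunisch, Rodrigues, and Walter~\cite{KRW} use monotone feedbacks to stabilize weak solutions to zero in the norm of~$H$.

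A related family of observers comes from the nudging algorithm of Azouani, Olson, and Titi~\cite{AOT}. Del Sarto, Hieber, Palma, and Z\"ochling~\cite{DHPZ} study it for abstract semilinear equations, by maximal regularity and Gronwall's inequality. They assume an a priori bound that excludes blow-up, whereas here only the targeted trajectory is assumed to be global.

The tools used below are not new. Local existence by contraction is classical, in the tradition of Fujita and Kato~\cite{FK}. Making a linear flow decay within a nonlinear time scale that is uniform in a large parameter is an idea known from the suppression of blow-up by mixing; see Kiselev and Xu~\cite{KX} and, especially, Iyer, Xu, and Zlato\v s~\cite{IXZ}. Our contribution is to observe that this idea gives the whole theorem of~\cite{Rod21}, including transient bounds arbitrarily close to~$1$.

\subsection{Contents and notation}
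Section~\ref{S:assumptions} lists the hypotheses. Section~\ref{S:stab} states the theorem and derives it from one linear and one nonlinear estimate, both proven in the Appendix. Section~\ref{S:final} discusses the hypotheses and the thresholds. Numbered items of~\cite{Rod21,RodSeifu} refer to the arXiv versions.

All spaces are real. The norm of $X$ is $|\cdot|_X$, and $\clL(X,Y)$ is the space of bounded linear maps, with $\clL(X)=\clL(X,X)$. The symbol $\perp$ refers to $H$. For $a\in[0,\infty)^n$ we put $\|a\|\coloneqq\max_ja_j$. For a bounded open interval $I$ we use the spaces
\[
W_I\coloneqq\{z\in L^2(I,\DA)\mid\dot z\in L^2(I,H)\},\qquad
X_I\coloneqq L^\infty(I,V)\cap L^2(I,\DA).
\]
The latter is a Banach space with the norm
\[
|z|_{X_I}\coloneqq\max\bigl\{|z|_{L^\infty(I,V)},\,|z|_{L^2(I,\DA)}\bigr\}.
\]
A solution is called \emph{strong} if it lies in $W_I$ for each bounded open subinterval $I$ of its time domain.

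\section{Assumptions}\label{S:assumptions}

The hypotheses are those of~\cite[Sect.~2]{Rod21}, with the same numbering. We identify $H$ with $H'$.

\begin{assumption}\label{A:A}
The operator $A\in\clL(V,V')$ is symmetric, and $(u,v)_V=\langle Au,v\rangle_{V',V}$ is the scalar product of the Hilbert space $V$.
\end{assumption}

\begin{assumption}
The space $V$ is densely and compactly embedded in $H$.
\end{assumption}

Thus $H$ has an orthonormal basis $(e_k)$ with $Ae_k=\alpha_ke_k$ and $0<\alpha_1\le\alpha_2\le\dots\to\infty$, which defines the powers of $A$. With $|h|_\DA\coloneqq|Ah|_H$, we have $|h|_\DA^2\ge\alpha_1|h|_V^2$.

\begin{assumption}\label{A:rc}
For some constant $C_{\rm rc}$, we have $|A_{\rm rc}(t)|_{\clL(V,H)}\le C_{\rm rc}$ for almost all $t>0$.
\end{assumption}

\begin{assumption}\label{A:N}
The maps $\clN(t,\cdot)\colon\DA\to H$ satisfy
\[
|\clN(t,y_1)-\clN(t,y_2)|_H\le C_\clN\sum_{j=1}^n\sum_{k=1}^2
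|y_k|_V^{\zeta_{1j}}|y_k|_\DA^{\zeta_{2j}}\,|y_1-y_2|_V^{\delta_{1j}}|y_1-y_2|_\DA^{\delta_{2j}}
\]
for all $t>0$ and $y_1,y_2\in\DA$. The constant $C_\clN$ and the exponents are nonnegative, with $\zeta_{2j}+\delta_{2j}<1\le\delta_{1j}+\delta_{2j}$ for each $j$.
\end{assumption}

As usual, $A_{\rm rc}(t)h$ and $\clN(t,h)$ are understood to be measurable in $t$ for each $h\in\DA$, and a factor with exponent zero equals~$1$.

\begin{assumption}\label{A:y}
For some $C_y\ge0$ and $\tau_y>0$, the targeted trajectory satisfies $|y|_{X_{(s,s+\tau_y)}}\le C_y$ for all $s\ge0$.
\end{assumption}

\begin{assumption}\label{A:DS}
For each integer $S\ge1$, the spaces $\clW_S\subset H$ and $\tW_S\subset\DA$ have the same finite positive dimension, and $H=\clW_S\oplus\tW_S^\perp$.
\end{assumption}

\begin{assumption}\label{A:beta}
As $S\to\infty$, we have
\[
\beta_S\coloneqq\inf_{h\in(\DA\cap\clW_S^\perp)\setminus\{0\}}\frac{|h|_\DA^2}{|h|_V^2}\longrightarrow\infty.
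\]
\end{assumption}

The model example is a scalar parabolic equation in a box, with polynomial-like nonlinearities, observed through averages over small boxes; see~\cite[Sects.~1.4 and~4]{Rod21}.

\section{Exponential stability of the error dynamics}\label{S:stab}

Since $\tW_S$ is finite-dimensional,
\[
\underline\alpha_{S,\ell}\coloneqq\inf_{q\in\tW_S\setminus\{0\}}\frac{|A^{\ell/2}q|_H^2}{|q|_\DA^2}>0.
\]
The map $F$ will enter the proof through the quantities
\begin{gather*}
\theta\coloneqq\|\zeta_2+\delta_2\|\in[0,1),\qquad
p\coloneqq\|\zeta_1+\zeta_2+\delta_1+\delta_2\|-1\ge0,\\
L(M)\coloneqq(C_{\rm rc}+2nC_\clN)(1+C_y+2M)^p.
\end{gather*}

\begin{theorem}\label{T:main}
Suppose that Assumptions~\ref{A:A}--\ref{A:beta} hold. For $\ell\in[0,2]$, $R>0$, $\varrho>1$, and $\mu>0$, put
\begin{equation}\label{kappa}
\eta\coloneqq\frac{\varrho-1}{10\varrho},\qquad
\kappa\coloneqq\max\biggl\{1,\ \frac1{\tau_y},\ 2\mu,\ \Bigl(\frac{L(2\varrho R)}{\eta}\Bigr)^{\frac2{1-\theta}}\biggr\},
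\end{equation}
and
\begin{equation}\label{thresholds}
S^*\coloneqq\min\{m\ge1\mid\beta_S\ge4\kappa\text{ for all }S\ge m\},\qquad
\lambda^*(S)\coloneqq\frac{8\kappa}{\alpha_1\underline\alpha_{S,\ell}}.
\end{equation}
Let $S\ge S^*$, $\lambda\ge\lambda^*(S)$, and $|z_0|_V\le R$. Then~\eqref{error} has a unique strong solution on $[0,\infty)$ with $z(0)=z_0$, and this solution satisfies~\eqref{goal}.
\end{theorem}

\begin{remark}
The thresholds have the form asserted in~\cite[Thm.~3.1]{Rod21}. Indeed, $\eta^{-1}=10(1+\frac1{\varrho-1})$ increases with $\frac1{\varrho^{1/2}-1}$. So~\eqref{kappa} and~\eqref{thresholds} express $S^*$ as a nondecreasing function of
\[
R,\quad\mu,\quad\varrho,\quad\tfrac1{\varrho^{1/2}-1},\quad\tfrac1{\tau_y},\quad
\tfrac{2p}{1-\theta}=\tfrac{2\|\delta_1+\delta_2+\zeta_1+\zeta_2\|-2}{1-\|\delta_2+\zeta_2\|},\quad C_{\rm rc},\quad C_y,
\]
and $\lambda^*(S)$ as a nondecreasing function of these and of $1/\underline\alpha_{S,\ell}$. The three other arguments listed in~\cite{Rod21} are not needed. As there, the dependence on the fixed data $\alpha_1$, $(\beta_S)_S$, $n$, $C_\clN$, and $\theta$ is left out of the list. For $\ell=2$ the gain $\lambda^*=8\kappa/\alpha_1$ serves for all $S\ge S^*$.
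\end{remark}

\begin{remark}
The printed statement of~\cite[Thm.~3.1]{Rod21} omits Assumption~\ref{A:beta} and the bound on $z_0$. Both are used in its proof, and the bound appears in the Main Result of that paper. Section~\ref{sS:necessity} shows that neither can be dropped.
\end{remark}

\subsection{Auxiliary results}
Throughout, Assumptions~\ref{A:A}--\ref{A:DS} are in force, $\ell\in[0,2]$, and $I=(s,s+T)$ with $s\ge0$ and $T>0$. The first estimate is linear. What matters is that no constant depending on $S$ or $\lambda$ appears in it.

\begin{proposition}\label{P:lin}
Let $\kappa>0$, $\beta_S\ge4\kappa$, and $\lambda\alpha_1\underline\alpha_{S,\ell}\ge8\kappa$. For $v\in V$ and $g\in L^2(I,H)$, the problem
\begin{equation}\label{linear}
\dot z+Az+\lambda Bz=g,\qquad z(s)=v,
\end{equation}
has a unique solution $z\in W_I\subset C(\overline I,V)$, and
\begin{align}
|z|_{X_I}&\le|v|_V+|g|_{L^2(I,H)},\label{lin1}\\
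|z(t)|_V&\le\ex^{-\kappa(t-s)}|v|_V+|g|_{L^2(I,H)},\qquad t\in\overline I.\label{lin2}
\end{align}
\end{proposition}

The second estimate involves neither the sensors nor the gain.

\begin{proposition}\label{P:nonlin}
Let $T\le\min\{1,\tau_y\}$, and let $z_1,z_2\in X_I$ have norm at most $M$. Then
\begin{equation}\label{lip}
|F(z_1)-F(z_2)|_{L^2(I,H)}\le L(M)\,T^{\frac{1-\theta}2}\,|z_1-z_2|_{X_I}.
\end{equation}
\end{proposition}

\subsection{Proof of the main Theorem~\ref{T:main}}
By~\eqref{thresholds}, Proposition~\ref{P:lin} applies. Set $T\coloneqq1/\kappa$. Then~\eqref{kappa} reads
\[
T\le\min\{1,\tau_y\},\qquad\mu T\le\tfrac12,\qquad L(2\varrho R)\,T^{\frac{1-\theta}2}\le\eta.
\]

\smallskip\noindent
\emph{Step 1: one time interval.} Let $s\ge0$, $I=(s,s+T)$, and $|v|_V\le\varrho R$. For $u$ in the closed ball $\{|u|_{X_I}\le2|v|_V\}$, let $\Psi(u)$ solve~\eqref{linear} with $g=-F(u)$. Since $F(0)=0$, estimate~\eqref{lip} gives $|F(u)|_{L^2(I,H)}\le2\eta|v|_V$. By~\eqref{lin1} and~\eqref{lip},
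\[
|\Psi(u)|_{X_I}\le(1+2\eta)|v|_V,\qquad|\Psi(u_1)-\Psi(u_2)|_{X_I}\le\eta\,|u_1-u_2|_{X_I}.
\]
As $\eta<\frac1{10}$, the map $\Psi$ is a contraction of the ball into itself. Its fixed point $z$ is a strong solution of~\eqref{error} on $I$ with $z(s)=v$. By~\eqref{lin2},
\[
\ex^{\mu(t-s)}|z(t)|_V\le\bigl(\ex^{-(\kappa-\mu)(t-s)}+2\eta\,\ex^{1/2}\bigr)|v|_V,\qquad t\in\overline I.
\]
The factor in parentheses is at most $1+4\eta\le\varrho$. At $t=s+T$ it is at most $\ex^{-1/2}+\frac15\ex^{1/2}<1$. Hence
\begin{equation}\label{onestep}
|z(t)|_V\le\varrho\,\ex^{-\mu(t-s)}|v|_V\quad\text{for }t\in\overline I,\qquad
|z(s+T)|_V\le\ex^{-\mu T}|v|_V.
\end{equation}

\smallskip\noindent
\emph{Step 2: iteration.} In particular $|z(s+T)|_V\le\varrho R$, so Step~1 can be repeated from the times $s+T$, $s+2T$, and so on. The pieces form a strong solution on $[s,\infty)$ with $|z(s+kT)|_V\le\ex^{-\mu kT}|v|_V$ for all integers $k\ge0$. The first inequality in~\eqref{onestep}, applied on the piece containing $t$, gives
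\begin{equation}\label{froms}
|z(t)|_V\le\varrho\,\ex^{-\mu(t-s)}|v|_V\qquad\text{for all }t\ge s.
\end{equation}

\smallskip\noindent
\emph{Step 3: uniqueness.} Let $z_1,z_2$ be strong solutions on $[s,s']$ with $z_1(s)=z_2(s)$, and let $M$ bound their norms in $X_{(s,s')}$. Let $t_0$ be the largest time such that they agree on $[s,t_0]$, and suppose that $t_0<s'$. For small $\tau>0$ and $J=(t_0,t_0+\tau)$, estimates~\eqref{lin1} and~\eqref{lip} give
\[
|z_1-z_2|_{X_J}\le L(M)\,\tau^{\frac{1-\theta}2}|z_1-z_2|_{X_J}\le\tfrac12|z_1-z_2|_{X_J}.
\]
So $z_1=z_2$ on $J$, which contradicts the choice of $t_0$.

\smallskip\noindent
\emph{Step 4: conclusion.} Steps~2 and~3, with $(s,v)=(0,z_0)$, give a unique global strong solution $z$, and $|z(s)|_V\le\varrho R$ for all $s\ge0$. Thus, for any $s\ge0$, Step~2 also applies with $v=z(s)$. By uniqueness it reproduces $z$ on $[s,\infty)$, and~\eqref{froms} becomes~\eqref{goal}.\qed

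\section{Final remarks}\label{S:final}

\subsection{On the hypotheses and the thresholds}\label{sS:necessity}
In the following examples $y=0$, $f=0$, and $\tW_S=\clW_S$.

Assumption~\ref{A:beta} cannot be dropped. If $\clW_S=\operatorname{span}\{e_2,\dots,e_{S+1}\}$, $A_{\rm rc}h=-\alpha_1h$, and $\clN=0$, then all multiples of $e_1$ are equilibria of~\eqref{error}, for every $S$ and $\lambda$.

Next let $\clW_S=\operatorname{span}\{e_1,\dots,e_S\}$ and $A_{\rm rc}=0$, so that $\beta_S=\alpha_{S+1}$ and $Be_{S+1}=0$. The map $\clN(h)=-|h|_Vh$ satisfies Assumption~\ref{A:N} with $n=1$ and $(\zeta_1,\zeta_2,\delta_1,\delta_2)=(1,0,1,0)$. A multiple of $e_{S+1}$ with $V$-norm $\alpha_{S+1}$ is an equilibrium. So the bound on $z_0$ cannot be dropped either.

With the same sensors, take $\clN(h)=-cA^{(1+\theta)/2}h$ with $c>0$. By interpolation, Assumption~\ref{A:N} holds with $C_\clN=c$ and exponents $(0,0,1-\theta,\theta)$. A nonzero solution along $e_{S+1}$ decays only if $\beta_S>c^{2/(1-\theta)}$. So the power $\frac2{1-\theta}$ of $C_\clN$ in the condition $\beta_S\ge4\kappa$ cannot be lowered.

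\subsection{On two limiting cases}
If $p=0$, which covers linear systems, then $\kappa$ does not depend on $R$ and the observer is global. If $\zeta_2=0$, it is remarked in~\cite[Sect.~6.2]{Rod21} that one can even take $\varrho=1$. That complement is not part of the theorem, and we do not reprove it.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{equation}{0}

\subsection{Proof of Proposition~\ref{P:lin}}
The projection $P\coloneqq P_{\tW_S}^{\clW_S^\perp}$ is the adjoint in $H$ of $P_{\clW_S}^{\tW_S^\perp}$. Its range is a finite-dimensional subspace of $\DA$, so $P\in\clL(H,\DA)$. Hence $P^*\in\clL(\DA',H)$ is the continuous extension of $P_{\clW_S}^{\tW_S^\perp}$, which is the operator meant in~\eqref{observer} when $\ell>1$. As $\ell\le2$, we have $A^\ell\in\clL(\DA,\DA')$. Thus $B=A^{-1}P^*A^\ell P\in\clL(H)$ and, for $h\in\DA$,
\begin{equation}\label{sign}
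(Bh,Ah)_H=(P^*A^\ell Ph,h)_H=|A^{\ell/2}Ph|_H^2\ge\underline\alpha_{S,\ell}|Ph|_\DA^2\ge0.
\end{equation}
Since $h-Ph\in\DA\cap\clW_S^\perp$ and $\beta_S\ge\alpha_1$,
\[
|h|_V\le\beta_S^{-1/2}|h-Ph|_\DA+\alpha_1^{-1/2}|Ph|_\DA
\le\beta_S^{-1/2}|h|_\DA+2\alpha_1^{-1/2}|Ph|_\DA.
\]
We square this, and use~\eqref{sign} and the conditions on $\beta_S$ and $\lambda$, to get
\begin{equation}\label{gap}
2\kappa|h|_V^2\le\tfrac{4\kappa}{\beta_S}|h|_\DA^2+\tfrac{16\kappa}{\alpha_1}|Ph|_\DA^2
\le|h|_\DA^2+2\lambda(Bh,Ah)_H.
\end{equation}

We now use two textbook facts on linear parabolic equations; see~\cite[Ch.~II, Sect.~3]{Temam}. First, for any $K\in\clL(H)$, $v\in V$, and $g\in L^2(I,H)$, the problem $\dot z+Az+Kz=g$, $z(s)=v$, has a unique solution in $W_I$. (It has a unique weak solution, which is strong because $\dot z+Az=g-Kz\in L^2(I,H)$.) Second, every $z\in W_I$ lies in $C(\overline I,V)$, and $|z|_V^2$ is absolutely continuous with derivative $2(\dot z,Az)_H$.

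Take $K=\lambda B$ and test~\eqref{linear} with $2Az$. Since $2(g,Az)_H\le|g|_H^2+|z|_\DA^2$,
\[
\tfrac{\ed}{\ed t}|z|_V^2+|z|_\DA^2+2\lambda(Bz,Az)_H\le|g|_H^2.
\]
We integrate this inequality in two ways, using~\eqref{sign} and~\eqref{gap} respectively:
\[
|z(t)|_V^2+\int_s^t|z|_\DA^2\,\ed\tau\le|v|_V^2+|g|_{L^2(I,H)}^2,\qquad
|z(t)|_V^2\le\ex^{-2\kappa(t-s)}|v|_V^2+|g|_{L^2(I,H)}^2.
\]
Taking square roots gives~\eqref{lin1} and~\eqref{lin2}.\qed

\subsection{Proof of Proposition~\ref{P:nonlin}}
Put $d\coloneqq z_1-z_2$ and $Q\coloneqq1+C_y+2M$, and let $u$ be $y+z_1$ or $y+z_2$. Both $|d|_{X_I}$ and, by Assumption~\ref{A:y}, $|u|_{X_I}$ are at most $Q$. Consider one of the $2n$ terms in Assumption~\ref{A:N}. We bound its $V$-norms by their essential suprema, and apply H\"older's inequality in time with the reciprocal exponents $\zeta_{2j}$, $\delta_{2j}$, and $1-\zeta_{2j}-\delta_{2j}$:
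\begin{align*}
\Bigl(\int_I|u|_V^{2\zeta_{1j}}|u|_\DA^{2\zeta_{2j}}|d|_V^{2\delta_{1j}}|d|_\DA^{2\delta_{2j}}\,\ed t\Bigr)^{\frac12}
&\le T^{\frac{1-\zeta_{2j}-\delta_{2j}}2}\,|u|_{X_I}^{\zeta_{1j}+\zeta_{2j}}\,|d|_{X_I}^{\delta_{1j}+\delta_{2j}}\\
&\le T^{\frac{1-\theta}2}Q^p\,|d|_{X_I}.
\end{align*}
The last step uses $T\le1\le Q$ and $\delta_{1j}+\delta_{2j}\ge1$. By Assumption~\ref{A:rc}, we also have
\[
|A_{\rm rc}d|_{L^2(I,H)}\le C_{\rm rc}T^{\frac12}|d|_{X_I}\le C_{\rm rc}T^{\frac{1-\theta}2}Q^p|d|_{X_I}.
\]
Adding these bounds gives~\eqref{lip}, because $L(M)=(C_{\rm rc}+2nC_\clN)Q^p$.\qed

\end{document}
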